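# Recognizing Convex Billiards in the Space of Oriented Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex table in $\mathbb R^{n+1}$ determines a fibrewise convex domain in $T^*S^n$ and a symplectic map of that domain. Moreno asked which domains and which maps arise in this way, and noted that even the case $n=1$ was open. We answer both questions in every dimension, for the standard identification of $T^*S^n$ with the space of oriented lines. For $n\ge2$, a domain arises exactly when its support function is invariant under certain parallel transports. The failure of this invariance measures the distance to the billiard domains, up to a factor $O(\log n)$. A symplectic map is a billiard map, or the inverse of one, exactly when its fixed set is the boundary, a dense set of lines cross their images, and the crossing points form a set with empty interior. In the plane we also give a coordinate-free criterion, in which the table is recovered from the unique positive solution of a nonlinear Hill equation.

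**Contents.** 1. Introduction. 2. Motivating the Crossing Condition. 3. Billiard Systems: The Formulation. 4. Billiard Domains and Billiard Maps. 5. Examples. 6. Discussion and Future Work. A. The Geometry of the Space of Lines. B. Proofs of Theorems 4.1, 4.3 and 4.5.

## 1. Introduction

Billiards belong to both Euclidean and symplectic geometry. The oriented lines in $\mathbb R^{n+1}$ form a symplectic manifold, naturally identified with $T^*S^n$, and reflection in a mirror preserves its symplectic form [15]. The lines meeting a convex table $T$ form a fibrewise convex domain $W_T$. The billiard map $f_T$ is a homeomorphism of $W_T$ that is smooth and symplectic in the interior. Similar maps occur in celestial mechanics, as return maps of the restricted three-body problem [12].

It is natural to ask how billiards can be recognized among all such systems. In his contribution to the problem list [1], Moreno poses two problems:

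1. characterize the fibrewise convex domains in $T^*S^n$ that come from billiard tables;
2. characterize the $C^0$-Hamiltonian maps of such domains that are billiard maps of convex tables.

Here *$C^0$-Hamiltonian* means continuous on the closed domain, and smooth and Hamiltonian in its interior.

Most related work starts from a given table. The fibres of $W_T$ are the orthogonal projections of $T$, which are central objects of geometric tomography [5]. Sets of lines meeting convex bodies underlie the convexity theory of Goodman and Pollack [7]. The algebraic analogue of $\partial W_T$ is a coisotropic hypersurface in a Grassmannian [6, Chapter 4]. For the map, Bialy and Mironov [2] found a generating function in terms of the support function of the table. In the converse direction, Plakhov, Tabachnikov and Treschev [13] studied which transformations of parallel beams can be produced by several mirrors.

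In this paper we solve both problems with tests that involve only the given domain and map.

- Theorem 4.1 characterizes billiard domains. Its qualitative part is an elementary statement about support functions. Its quantitative part gives two-sided bounds for the distance to the set of billiard domains.
- Theorem 4.3 is the main result. It characterizes billiard maps by incidence alone. No twist condition, generating function or boundary smoothness is assumed. The mirror, its smoothness and convexity, and the law of reflection are all deduced.
- Theorem 4.5 characterizes the maps of smooth, positively curved planar tables up to an arbitrary fibre-preserving symplectic change of coordinates.

We do not classify billiards up to symplectomorphisms that do not preserve the fibres; see Section 6.

Section 2 explains the conditions in the main theorem, and Section 3 fixes the definitions. The results are stated in Section 4 and illustrated in Section 5, and Section 6 lists further questions. Background facts are collected in Appendix A, and the proofs are in Appendix B.

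## 2. Motivating the Crossing Condition

A billiard map has three evident properties besides being symplectic. It fixes exactly the tangent lines of the table. Each line meets its image. The meeting points lie on a hypersurface.

The last two properties do not force the law of reflection locally. Let $\Gamma$ be a hypersurface with unit normal $\nu$, and let $\phi$ be a function on $\Gamma$. Suppose that a ray with direction $u$ leaves its point of impact in a direction $u'$ satisfying
$$u-u'=t\nu+\nabla\phi$$
for some scalar $t$. This rule is symplectic. It is the generalized law of reflection and refraction for an interface with a phase gradient [16].

What excludes this rule is its behavior on a whole pencil of lines. We shall follow the lines through one point of impact until the rule can no longer be continued. Since the boundary of the domain is fixed, this forces $\nabla\phi=0$. A compactness argument then assembles the resulting pieces of mirror into one closed convex hypersurface.

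## 3. Billiard Systems: The Formulation

### 3.1. Basic Setup

Let $n\ge1$. For $u\in S^n$, let $\pi_u$ be the orthogonal projection onto $u^\perp$. The space of oriented lines is
$$\mathcal L=\{(u,p):u\in S^n,\ p\in u^\perp\}\cong T^*S^n,\qquad \lambda=\langle p,du\rangle,\qquad \omega=d\lambda .$$
We write $[y,u]=(u,\pi_uy)$ for the line through $y$ with direction $u$.

A *convex body* is a compact convex set with nonempty interior. A *table* is a convex body with $C^\infty$ boundary. A table is *strongly convex* if its principal curvatures are positive.

**Definition 3.1.** A *fibrewise convex domain* is a set $W\subset\mathcal L$ whose fibres $W_u\subset u^\perp$ are convex bodies depending continuously on $u$. Its interior is denoted by $W^\circ$. An *admissible map* is a homeomorphism $f:W\to W$ that restricts to a smooth symplectomorphism of $W^\circ$.

For a convex body $T$, the *billiard domain* $W_T$ has fibres $\pi_uT$. Put $R_\nu u=u-2\langle u,\nu\rangle\nu$. If $T$ is a table with outer normal $\nu$, its *billiard map* is
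$$f_T[y,u]=[y,R_{\nu(y)}u],\qquad y\in\partial T,\quad\langle u,\nu(y)\rangle\ge0 .$$
It is admissible by Lemma A.1.

Two lines *cross* if they have exactly one common point. The *crossing set* of $f$ is
$$X(f)=\bigcup\{\ell\cap f(\ell):\ \ell\in W,\ \ell\text{ and }f(\ell)\text{ cross}\}\subset\mathbb R^{n+1}.$$

### 3.2. Parallel Transport and the Defect of a Domain

The support function of $W$ is
$$h_W(u,v)=\max_{p\in W_u}\langle p,v\rangle,\qquad v\perp u .$$
It is determined by its restriction to the unit tangent bundle of $S^n$.

Let $n\ge2$. Parallel transport along a great circle contained in $v^\perp$ leaves $v$ unchanged as a vector of $\mathbb R^{n+1}$. The *defect* of $W$ is the largest change of $h_W$ under such a transport:
$$\varepsilon(W)=\max\{h_W(u,v)-h_W(\tilde u,v):\ u,\tilde u,v\in S^n,\ u\perp v,\ \tilde u\perp v\}.$$
The corresponding part of the horizontal Laplacian is
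$$\Delta^\perp g(u,v)=\sum_{i=1}^{n-1}\frac{d^2}{dt^2}\Big|_{t=0}g(u\cos t+e_i\sin t,\ v),$$
where $e_1,\dots,e_{n-1}$ is an orthonormal basis of $\{u,v\}^\perp$. Finally, let
$$d(W)=\inf_T\ \max_{u\in S^n}\operatorname{dist}_{\rm Haus}(W_u,\pi_uT),$$
where the infimum is taken over all convex bodies.

### 3.3. Planar Twist Systems

Let $Q=\mathbb R/\mathbb Z$. Two pairs $(W,f)$ in cotangent bundles of circles are *equivalent* if they are conjugate by a symplectomorphism that maps fibres to fibres.

**Definition 3.2.** A pair $(W,f)$ in $T^*Q$ is a *twist system* if there is a smooth function $S$ on the closed strip $s\le t\le s+1$ such that
$$W=\{(s,S_s(s,t))\},\qquad f(s,S_s)=(t,-S_t),$$
and the following hold:

- $S(s+1,t+1)=S(s,t)$;
- the *twist density* $\Omega=S_{st}$ is positive in the open strip;
- $S_s+S_t=0$ on both edges, that is, $f$ fixes $\partial W$ pointwise.

When the coordinate on $Q$ is changed, we transform $\Omega$ so that $\Omega\,ds\,dt$ is unchanged.

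## 4. Billiard Domains and Billiard Maps

### 4.1. Billiard Domains

**Theorem 4.1 (Billiard Domains).** *Let $n\ge2$, and let $W$ be a fibrewise convex domain. The following are equivalent:*

1. *$W=W_T$ for a convex body $T$;*
2. *$\varepsilon(W)=0$;*
3. *$\Delta^\perp h_W=0$ in the sense of distributions.*

*The body $T$ is then unique. Moreover, every fibrewise convex domain satisfies*
$$\tfrac12\,\varepsilon(W)\le d(W)\le\big(1+\lceil\log_2(n+2)\rceil\big)\,\varepsilon(W).\tag{4.1}$$

The proof is in Appendix B.1. It gives $h_T(v)=h_W(u,v)$. Consequently, $T$ is a strongly convex table exactly when $h_W$ is smooth away from $v=0$ and all fibres of $W$ are strongly convex.

**Remark 4.2.** For $n=1$, put $u(a)=(\cos a,\sin a)$ and $p=r\,\dot u(a)$, and write
$$W=\{-h_-(a)\le r\le h_+(a)\}.$$
Then $W$ is a billiard domain exactly when
$$h_-(a)=h_+(a+\pi)\qquad\text{and}\qquad h_+''+h_+\ge0\ \text{ as a distribution}.$$
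Indeed, $W=W_T$ means $h_\pm(a)=h_T(\pm\dot u(a))$, and the inequality is the classical criterion for a planar support function [14].

### 4.2. Billiard Maps

**Theorem 4.3 (Billiard Maps).** *Let $n\ge1$, and let $f$ be an admissible map of a fibrewise convex domain $W$. There is a table $T$ with $W=W_T$ and $f\in\{f_T,f_T^{-1}\}$ if and only if*

1. *the fixed point set of $f$ is $\partial W$;*
2. *the lines $\ell$ and $f(\ell)$ cross for a dense set of $\ell\in W$;*
3. *the crossing set $X(f)$ has empty interior.*

*In that case $\partial T=X(f)$. Furthermore, $f=f_T$ if and only if some oriented line $\ell$ crosses $f^{-1}(\ell)$ before it crosses $f(\ell)$.*

The proof is in Appendix B.2. Since the theorem applies to all admissible maps, it applies in particular to those that are Hamiltonian in the interior.

### 4.3. Planar Billiards in Arbitrary Coordinates

Theorem 4.3 uses the interpretation of covectors as lines. In the plane, this interpretation can be recovered from the map and the fibration.

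Consider a twist system satisfying
$$\Omega(s,s)=0,\qquad m(s):=\Omega_t(s,s)>0.\tag{4.2}$$
Introduce the coordinate $\sigma$ by $d\sigma=(4m)^{1/3}ds$, and let $L$ be its period. For a billiard, $\sigma$ is Lazutkin's parameter [11]. Express $\Omega$ in this coordinate, and define
$$K(\sigma)=\frac13\,\frac{d^3}{de^3}\Big|_{e=0}\Omega(\sigma-e,\sigma+e),\qquad
\mathcal H=-\frac{d^2}{d\sigma^2}-\frac{48}{49}K .$$

**Proposition 4.4.** *The equation*
$$\mathcal Hy=\frac8{49}\,y^{-3/4}\tag{4.3}$$
*has a positive $L$-periodic solution if and only if the lowest $L$-periodic eigenvalue of $\mathcal H$ is positive. This solution is unique.*

When the solution exists, define $A$ and $\rho$ by
$$A(\sigma)=\int_0^\sigma y^{-7/8},\qquad \rho(A(\sigma))=y(\sigma)^{21/8}.$$

**Theorem 4.5 (Coordinate-Free Criterion).** *A pair $(W,f)$ is equivalent to the billiard of a strongly convex planar table if and only if it is a twist system such that*

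1. *condition (4.2) holds;*
2. *the lowest periodic eigenvalue of $\mathcal H$ is positive;*
3. *$A(L)=2\pi$ and, on the whole strip,*
$$\Omega(\sigma,\tau)=\frac12\,\rho\Big(\frac{A(\sigma)+A(\tau)}2\Big)\sin\Big(\frac{A(\tau)-A(\sigma)}2\Big)A'(\sigma)A'(\tau).\tag{4.4}$$

*The table then has radius of curvature $\rho$, as a function of the tangent angle.*

No closing condition on $\rho$ is needed; it follows from the other hypotheses.

**Corollary 4.6.** *Two strongly convex planar tables with equivalent billiards are congruent. In fact, the function $K$ on $\mathbb R/L\mathbb Z$ determines the table up to congruence.*

These three statements are proved in Appendix B.3. Related work on conjugacies of billiard maps near the boundary is due to Kaloshin and Koudjinan [10].

## 5. Examples

### 5.1. Riemannian Domains

Let $n\ge2$, and let $W$ be the unit codisc bundle of a Riemannian metric $g$ on $S^n$. Then $h_W(u,v)^2=g_u(v,v)$.

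If $W=W_T$, then $h_T^2$ is a quadratic form on every hyperplane. It therefore satisfies the parallelogram law, and is a quadratic form on $\mathbb R^{n+1}$. The converse is immediate. Thus $W$ is a billiard domain exactly when $g$ is induced by a constant inner product, and the table is then a centred ellipsoid.

### 5.2. Crossing Alone Does Not Suffice

Let $T$ be strongly convex, with support function $h$. Choose a smooth function $\chi$, compactly supported in $\{0<|w|<2\}$, that equals $|w|^2/2$ near some point $w_0$. Put $h_\delta=h+\delta\chi$, and consider the two maps
$$(u,u')\mapsto[\nabla h_\delta(u-u'),u],\qquad (u,u')\mapsto[\nabla h_\delta(u-u'),u'] .$$
For $\delta=0$, both are diffeomorphisms from $\{u\ne u'\}$ onto $W_T^\circ$. They remain so for small $\delta>0$, because the perturbation is compactly supported and $C^1$-small.

Let $f_\delta$ send the first line to the second. It is symplectic, since by (A.1)
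$$\lambda-f_\delta^*\lambda=d\big(h_\delta(u-u')\big).$$
It equals $f_T$ near the boundary, and it satisfies conditions (1) and (2) of Theorem 4.3. However, the Hessian of $h_\delta$ is positive definite at $w_0$, so $X(f_\delta)$ has interior points. Hence condition (3) cannot be omitted, even for maps arbitrarily $C^\infty$-close to a billiard map.

### 5.3. Rotation-Invariant Twist Systems

Suppose that a twist system satisfies (4.2) and that its density depends only on $t-s$. Then $K$ is constant. By uniqueness, any positive periodic solution of (4.3) is constant. So the only strongly convex tables whose billiards are equivalent to such a system are discs. For the unit disc, $K=-1/6$ and $y=1$.

## 6. Discussion and Future Work

We have characterized the domains and maps that come from convex billiards, and in each case the criterion reconstructs the table. The following questions are not settled here.

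1. *Coordinate-free criteria in higher dimensions.* For $n\ge2$, can the round structure on $S^n$ be recovered from a billiard map and the cotangent fibration, as it is in Theorem 4.5?
2. *Arbitrary symplectic conjugacy.* Without the fibration, the function $K$ is no longer defined. A classification in this generality would have to account for the lengths of all periodic orbits.
3. *Stability for maps.* If $f$ satisfies the first two conditions of Theorem 4.3 and $X(f)$ has small volume, is $f$ or its inverse close to a billiard map?

## Appendix A. The Geometry of the Space of Lines

We use two standard facts [14]. The finite sublinear functions on a Euclidean space are exactly the support functions of nonempty compact convex sets. The Hausdorff distance between two such sets equals the uniform distance between their support functions on the unit sphere.

The interior of a fibrewise convex domain is the union of the interiors of its fibres. It is connected, and it is dense in the domain. A line lies in $W_T^\circ$ exactly when it meets the interior of $T$.

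Since $\langle u,du\rangle=0$, any smooth choice of a point $x(\ell)\in\ell$ satisfies
$$\lambda=\langle x,du\rangle.\tag{A.1}$$

**Lemma A.1.** *For every table $T$, the maps $f_T^{\pm1}$ are admissible and satisfy conditions (1)–(3) of Theorem 4.3. Their crossing set is $\partial T$.*

*Proof.* A line in $W_T^\circ$ meets $\partial T$ transversally at its entry and exit points, so these points depend smoothly on the line. Reflection at the entry point is inverse to reflection at the exit point. Thus $f_T$ is a diffeomorphism of $W_T^\circ$, and it has no fixed points there.

Let $y$ be the exit point and $u'$ the reflected direction. Since $u-u'$ is normal to $\partial T$, formula (A.1) gives
$$\lambda-f_T^*\lambda=\langle y,d(u-u')\rangle=d\langle y,u-u'\rangle.\tag{A.2}$$
Hence $f_T$ is symplectic.

Suppose that lines $\ell_j\in W_T$ converge to $\ell\in\partial W_T$. Every limit of their entry or exit points is a point at which $\ell$ is tangent to $\partial T$. Therefore $f_T^{\pm1}(\ell_j)\to\ell$, which proves continuity at the boundary.

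An interior line crosses its image unless it is normal to $\partial T$ at the point of reflection. The normal lines form a set of measure zero. Every point of $\partial T$ is a crossing point, and there are no others. ∎

Now let $T$ be a strongly convex planar table. Let $h(\psi)$ be its support function in the direction $(\sin\psi,-\cos\psi)$, so that its radius of curvature is $\rho=h+h''$. If $u$ and $u'$ have angles $a$ and $b$, the primitive in (A.2) is
$$S(a,b)=2h\Big(\frac{a+b}2\Big)\sin\frac{b-a}2,\qquad
S_{ab}=\frac12\,\rho\Big(\frac{a+b}2\Big)\sin\frac{b-a}2 .\tag{A.3}$$
This is the generating function of [2]. It shows that the billiard is a twist system, with period $2\pi$.

Every fibre-preserving symplectomorphism has the form
$$(s,p)\mapsto\Big(B(s),\frac{p+\alpha(s)}{B'(s)}\Big),$$
where $B$ is a circle diffeomorphism and $\alpha$ is periodic. The translation by $\alpha$ adds $g(s)-g(t)$ to a generating function, where $g'=\alpha$. Hence equivalences with $B'>0$ preserve the class of twist systems and the form $\Omega\,ds\,dt$. An equivalence with a billiard can always be arranged to have $B'>0$, by replacing the table with its mirror image.

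## Appendix B. Proofs of Theorems 4.1, 4.3 and 4.5

### B.1. Proof of Theorem 4.1

Write $\varepsilon=\varepsilon(W)$. For any convex body $T$, the support function of $\pi_uT$ is the restriction of $h_T$ to $u^\perp$. Comparing $h_W(u,v)$ and $h_W(\tilde u,v)$ with $h_T(v)$ gives the lower bound in (4.1). The same observation shows that (1) implies (2), and that $T$ is unique.

For the upper bound we adapt the stability argument of Hyers and Ulam [9], with the dyadic summation of Cholewa [4]. Define
$$H(v)=\max_{u\in S^n,\ u\perp v}h_W(u,v).$$
This function is positively homogeneous. Since $n+1\ge3$, any two vectors $a,b$ are orthogonal to a common unit vector $u$. Therefore
$$H(a+b)\le h_W(u,a+b)+\varepsilon|a+b|\le H(a)+H(b)+\varepsilon|a+b| .$$

Put $k=\lceil\log_2(n+2)\rceil$ and $G(v)=H(v)+k\varepsilon|v|$. Adding $2^k$ vectors in pairs, in $k$ rounds, gives
$$H\Big(\sum v_i\Big)\le\sum G(v_i).\tag{B.1}$$
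In fact (B.1) holds for every finite sum. By Carathéodory's theorem for cones and by homogeneity, any sum of vectors $(v_i,G(v_i))\in\mathbb R^{n+2}$ is a sum of at most $n+2$ vectors of the same form.

It follows that
$$\widehat G(v)=\inf\Big\{\sum G(v_i):\ \sum v_i=v\Big\}$$
satisfies $H\le\widehat G\le G$. It is finite and sublinear, so it is the support function of a compact convex set $T$. For orthogonal unit vectors $u,v$,
$$0\le h_T(v)-h_W(u,v)\le(k+1)\varepsilon .$$
Every projection $\pi_uT$ contains the convex body $W_u$, so $T$ is not contained in a hyperplane. This proves the upper bound in (4.1). Taking $\varepsilon=0$ shows that (2) implies (1).

Finally, $\Delta^\perp$ is the Laplacian in the variable $u$ on each sphere $S^n\cap v^\perp$. These spheres are compact and connected. So a smooth function is annihilated by $\Delta^\perp$ exactly when it depends only on $v$. The group $SO(n+1)$ acts transitively on the unit tangent bundle and commutes with $\Delta^\perp$. Convolution with a smooth approximate identity on this group extends the statement to continuous functions. Hence (2) and (3) are equivalent. ∎

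### B.2. Proof of Theorem 4.3

Necessity is Lemma A.1. Assume from now on that $f$ satisfies (1)–(3).

Write $u$ and $u'$ for the directions of $\ell$ and $f(\ell)$, and put
$$U=\{\ell\in W^\circ:\ u'\ne\pm u\},\qquad w=u-u' .$$
By (2), the open set $U$ is dense in $W$. Among non-parallel pairs of lines, meeting is a closed condition. So every $\ell\in U$ crosses its image, at a point $x(\ell)$ that depends smoothly on $\ell$. Moreover $x(U)=X(f)$.

**Lemma B.1.** *The map $x$ has constant rank $n$. The hyperplane $E=\operatorname{im}dx$ contains neither $u$ nor $u'$. Along each connected component of a fibre of $x$, both $E$ and the orthogonal projection of $w$ onto $E$ are constant.*

*Proof.* By (3), $x$ is nowhere a submersion, so its rank is at most $n$. The map $\ell\mapsto(x(\ell),u)$ is an immersion, because $\ell=[x(\ell),u]$. Since $\dim U=2n$, the rank of $x$ is exactly $n$, and $du$ maps $\ker dx$ isomorphically onto $u^\perp$.

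Suppose that $dx(Y)=u$ for some tangent vector $Y$. After adding an element of $\ker dx$, we may assume that $du(Y)=0$. From $p=\pi_ux$ we then get $dp(Y)=0$. So $Y=0$, a contradiction. The same argument applies to $u'$, because $f$ is a diffeomorphism.

By (A.1), $\lambda-f^*\lambda=\langle x,dw\rangle$ on $U$. This form is closed, so
$$\langle dx(Y),dw(Z)\rangle=\langle dx(Z),dw(Y)\rangle$$
for all $Y$ and $Z$. Taking $Z\in\ker dx$ gives $dw(Z)\perp E$. By the constant rank theorem, $E$ is locally constant along the fibres. The last assertion follows. ∎

Call $(y,\nu)\in\mathbb R^{n+1}\times S^n$ a *mirror element* if
$$[y,u]\in W\quad\text{and}\quad f[y,u]=[y,R_\nu u]\tag{B.2}$$
for every unit vector $u$ with $\langle u,\nu\rangle\ge0$. When $n=1$, call $(y,\nu)$ a *half element* if (B.2) holds on a closed quarter circle of directions with endpoint $\nu$.

Both notions are preserved under limits. In each case, two orthogonal lines through $y$ belong to $W$, so
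$$|y|\le\sqrt2\,\max_W|p|.\tag{B.3}$$

**Lemma B.2.** *Let $\ell\in U$, $y=x(\ell)$ and $\nu=w/|w|$. Then $E=\nu^\perp$. If $n\ge2$, then $(y,\nu)$ is a mirror element. If $n=1$, it is a half element whose quarter circle contains the direction of $\ell$.*

*Proof.* Let $C$ be the component of $x^{-1}(y)$ that contains $\ell$. It has dimension $n$, so it is open in the sphere of oriented lines through $y$.

Let $\nu_0$ be the unit normal of $E$ with $\langle u,\nu_0\rangle>0$ on $C$. The projection $\xi$ of $u$ onto $E$ identifies $C$ with an open subset of the open unit ball $D\subset E$. By Lemma B.1, there are a vector $c\in E$ and a fixed sign such that, on $C$,
$$u=\xi+\sqrt{1-|\xi|^2}\,\nu_0,\qquad u'=\xi-c\pm\sqrt{1-|\xi-c|^2}\,\nu_0 .$$
By continuity, for $\xi\in\overline C$ the line $[y,u]$ belongs to $W$ and is mapped to $[y,u']$.

We claim that $u'=u$ or $u'=-u$ at every point of the boundary of $C$ in $E$. Otherwise the corresponding line is not fixed, so it lies in $W^\circ$ by (1), and hence in $U$. Its crossing point is $y$. Components are closed in $x^{-1}(y)$, so this line belongs to $C$. This is impossible because $C$ is open.

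If $c\ne0$, then $u'=u$ never occurs, and $u'=-u$ requires $\xi=c/2$. But a nonempty bounded open set has at least two boundary points. Therefore $c=0$.

Since $u'\ne u$ on $C$, the sign is negative. Thus $u'=R_{\nu_0}u$ on $C$, and $\nu_0=\nu$. It follows that $0\notin C$ and $\partial C\subset\partial D\cup\{0\}$. So $C$ is a component of $D\setminus\{0\}$. Passing to its closure proves the lemma. ∎

**Lemma B.3.** *Suppose that $(y,\nu)$ and $(y^*,\nu)$ are mirror elements or half elements, and that $y^*-y$ is parallel to $\nu$. Then $y^*=y$.*

*Proof.* The line $[y,\nu]=[y^*,\nu]$ is reversed by $f$. So it lies in $W^\circ$, where $f$ is smooth.

Fix a unit vector $e\perp\nu$. Let $Y$ and $Y^*$ be the derivatives of $u\mapsto[y,u]$ and $u\mapsto[y^*,u]$ at $u=\nu$, in the direction $e$. Differentiating $p=y-\langle y,u\rangle u$ gives
$$\omega(Y,Y^*)=\langle y^*-y,\nu\rangle .$$
By (B.2), $df(Y)$ and $df(Y^*)$ are the corresponding derivatives at $u=-\nu$, again in the direction $e$. For half elements, one-sided derivatives suffice to identify these vectors. Hence
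$$\omega(df(Y),df(Y^*))=-\langle y^*-y,\nu\rangle .$$
Since $f$ is symplectic, $y^*=y$. ∎

**Lemma B.4.** *When $n=1$, every half element is a mirror element.*

*Proof.* Let the quarter circle of $(y,\nu)$ consist of the vectors
$$u_t=\nu\cos t+e\sin t,\qquad 0\le t\le\pi/2 .$$
For small $|t|$, the line $\ell_t=[y,u_t]$ lies in $W^\circ$. The direction $u_t'$ of its image is smooth in $t$ and equals $R_\nu u_t$ for $t\ge0$. Hence
$$u_t+u_t'=2te+O(t^2),\qquad u_t-u_t'=2\nu+O(t^2).$$

For small $t<0$ it follows that $\ell_t\in U$. Lemma B.2 gives a half element $(y_t,\nu_t)$ with $y_t\in\ell_t$ and $\nu_t=\nu+O(t^2)$. Its quarter circle contains $u_t$, so it lies on the side of $-e$.

By (B.3), a subsequence converges as $t\to0^-$ to a half element $(y^*,\nu)$ on that side, with $y^*\in\ell_0$. Lemma B.3 gives $y^*=y$. So (B.2) holds on both quarter circles. ∎

Let $N$ be the set of all mirror elements. It is compact by (B.3).

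**Lemma B.5.** *Every $\ell\in W$ has the form $[y,u]$ with $(y,\nu)\in N$ and $\langle u,\nu\rangle\ge0$. The inequality is strict exactly when $\ell\in W^\circ$, and the element $(y,\nu)$ is then unique. Moreover, $N$ is a closed connected smooth $n$-manifold, and $y:N\to\mathbb R^{n+1}$ is an immersion with unit normal $\nu$.*

*Proof.* Lemmas B.2 and B.4 give the representation for $\ell\in U$. It extends to $W$ because $U$ is dense and $N$ is compact. The line is fixed exactly when $\langle u,\nu\rangle=0$, so the assertion about strictness follows from (1).

For an interior line, $\nu=w/|w|$ is determined. The point $y$ is the crossing point if $u\ne\nu$, and it is unique by Lemma B.3 if $u=\nu$. Uniqueness and compactness make the resulting surjection $W^\circ\to N$ continuous. Hence $N$ is connected.

Fix $u_0\in S^n$, and consider the open subset of $N$ on which $0<\langle u_0,\nu\rangle<1$. The map $(y,\nu)\mapsto\pi_{u_0}y$ sends this subset homeomorphically onto $\{p:(u_0,p)\in U\}$. Its inverse is the smooth map
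$$p\mapsto\Big(x,\frac{w}{|w|}\Big)(u_0,p).$$
Such subsets cover $N$. Since $\pi_{u_0}x(u_0,p)=p$, the first component is an immersion. Its tangent hyperplane is $E=\nu^\perp$. ∎

*Completion of the proof of Theorem 4.3.* Let $\ell\in W^\circ$. By Lemma B.5, it meets the immersed hypersurface $N$ exactly once with $\langle u,\nu\rangle>0$. It is never tangent to $N$, because tangent lines are fixed.

The signed intersection number of $\ell$ with $N$ is zero, as one sees by translating $\ell$ far away. So $\ell$ also meets $N$ with $\langle u,\nu\rangle<0$, and the reversed line belongs to $W$. By density, $W$ is invariant under reversal of lines.

Consequently, $W$ consists exactly of the lines that meet $y(N)$. Let $T$ be the convex hull of $y(N)$. Since the fibres of $W$ are convex,
$$W_u=\pi_u\big(y(N)\big)=\pi_uT .$$
All these projections are $n$-dimensional, so $T$ is a convex body, and $W=W_T$.

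Through every point of $y(N)$ there passes a fixed line. This line lies in $\partial W$, so it misses the interior of $T$. Hence $y(N)\subset\partial T$.

The map $y:N\to\partial T$ is continuous and locally injective between topological $n$-manifolds. By invariance of domain it is open. Its image is compact and $\partial T$ is connected, so it is onto. Thus $\partial T$ is locally a smooth hypersurface, and $T$ is a table.

Since $N$ is connected, $\nu$ is everywhere the outer normal or everywhere the inner normal. In the first case, (B.2) says that $f$ reflects each line at its exit point, so $f=f_T$. In the second case it reflects at the entry point, so $f=f_T^{-1}$. The entry point precedes the exit point, which gives the stated test for $f=f_T$. Finally, $X(f)=\partial T$ by Lemma A.1. ∎

### B.3. Proofs of Proposition 4.4, Theorem 4.5 and Corollary 4.6

*Proof of Proposition 4.4.* The argument is the standard one for sublinear elliptic equations; compare [3] and, for the monotone iteration, [8]. Let $\mu$ be the lowest periodic eigenvalue of $\mathcal H$, with positive eigenfunction $\varphi$. Pairing (4.3) with $\varphi$ shows that $\mu>0$ is necessary.

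Suppose that $\mu>0$. Then $\delta\varphi$ is a subsolution for small $\delta>0$, and $M\varphi$ is a supersolution for large $M$. Choose $\Lambda>0$ so that
$$F(\sigma,y)=\Lambda y+\tfrac{48}{49}K(\sigma)y+\tfrac8{49}y^{-3/4}$$
is increasing in $y$ on $[\delta\min\varphi,\ M\max\varphi]$. The operator $(\Lambda-\partial_\sigma^2)^{-1}$ preserves positivity. So the iterates
$$y_0=\delta\varphi,\qquad y_{j+1}=(\Lambda-\partial_\sigma^2)^{-1}F(\cdot,y_j)$$
increase and remain below $M\varphi$. Their limit is a smooth positive solution.

For uniqueness, let $y$ and $z$ be positive periodic solutions, and put $r=y/z$. Then
$$(z^2r')'=\tfrac8{49}\,yz\,\big(z^{-7/4}-y^{-7/4}\big).$$
At a maximum of $r$, the left side is nonpositive. Hence $\max r\le1$. By symmetry, $y=z$. ∎

*Proof of Theorem 4.5.* Suppose first that the system is equivalent to a strongly convex billiard. By Appendix A, it is a twist system, and we may take the equivalence to preserve the orientation of the circle. Let $\rho_T$ be the radius of curvature of the table.

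Formula (A.3) gives (4.2), with $m=\rho_T/4$ in the angle coordinate $a$. Write $a=B(\sigma)$, rotating the table so that $B(0)=0$, and put $q=B'$. The definition of $\sigma$ gives $\rho_T(B(\sigma))=q(\sigma)^{-3}$.

We now expand the three factors of the density at $(\sigma-e,\sigma+e)$:
$$\rho_T\Big(\frac{B(\sigma-e)+B(\sigma+e)}2\Big)=q^{-3}\Big(1-\frac32\,\frac{q'^2}{q^2}\,e^2+O(e^4)\Big),$$
$$\sin\frac{B(\sigma+e)-B(\sigma-e)}2=qe\Big(1+\Big(\frac{q''}{6q}-\frac{q^2}6\Big)e^2+O(e^4)\Big),$$
$$q(\sigma-e)\,q(\sigma+e)=q^2\Big(1+\Big(\frac{q''}q-\frac{q'^2}{q^2}\Big)e^2+O(e^4)\Big).$$
Multiplying them gives $\Omega=\frac12e\,(1+Ke^2+O(e^4))$, where
$$K=\frac76\,\frac{q''}q-\frac52\,\frac{q'^2}{q^2}-\frac{q^2}6 .$$
The substitution $y=q^{-8/7}$ turns this into
$$K=-\frac{49}{48}\,\frac{y''}y-\frac16\,y^{-7/4},$$
which is (4.3). Proposition 4.4 now gives condition (2). Its uniqueness statement gives $A=B$ and $\rho=\rho_T$. Condition (3) follows from (A.3).

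Conversely, suppose that a twist system satisfies (1)–(3). Use $a=A(\sigma)$ as the coordinate, so that the period is $2\pi$. Let $h$ be any solution of $h''+h=\rho$ on $\mathbb R$, and put
$$S^0(a,b)=2h\Big(\frac{a+b}2\Big)\sin\frac{b-a}2 .$$
By (4.4), $(S-S^0)_{ab}=0$. Hence there are functions $\alpha$ and $\beta$ with
$$(S-S^0)_a=\alpha(a),\qquad (S-S^0)_b=\beta(b).$$

Both $S_a+S_b$ and $S^0_a+S^0_b$ vanish on the edges $b=a$ and $b=a+2\pi$. Therefore
$$\beta(a)=-\alpha(a)=\beta(a+2\pi).$$
In particular, $\alpha$ is periodic. On the diagonal,
$$h(a)=-S^0_a(a,a)=\alpha(a)-S_a(a,a),$$
so $h$ is periodic too.

Since $h''+h=\rho>0$, the function $h$ is the support function of a strongly convex table. By (A.3), $S^0$ generates its billiard. The fibre translation by $\alpha$ conjugates this billiard to $(W,f)$. ∎

*Proof of Corollary 4.6.* After reflecting one table if necessary, the equivalence preserves orientation and the form $\Omega\,ds\,dt$. So it preserves $L$, and it preserves $K$ up to a translation of $\sigma$. By Proposition 4.4 and the preceding proof, $K$ determines the radius of curvature up to a translation of the tangent angle. The radius of curvature determines the table up to congruence. ∎
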